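\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bk}{\mathbf k}
\newcommand{\bj}{\mathbf j}
\newcommand{\cc}{\mathsf c}

\begin{document}
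\title[Sharp strong polynomiality and reciprocity for mixed Hurwitz numbers]{Sharp strong piecewise polynomiality and reciprocity for mixed double Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the lowest degree of the chamber polynomials of mixed simple/monotone/strictly monotone double Hurwitz numbers. In every genus and every chamber, it is one less than the number of blocks of transpositions. Negating the ramification profiles exchanges weak and strict monotonicity, and the constant term of the count of dessins d'enfant is the Euler characteristic of the moduli space of curves. We also study the intermediate degrees, and find an infinite family of unexpected gaps. The reciprocity law and the constant term extend to all weights and all Jack parameters.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Double Hurwitz numbers count genus $g$ covers of the Riemann sphere with profiles $\mu=(\mu_1,\dots,\mu_m)$ over $0$ and $\nu=(\nu_1,\dots,\nu_n)$ over $\infty$. The remaining monodromy is a sequence of $b=2g-2+m+n$ transpositions. One may cut this sequence into blocks, and ask that the larger entries of the transpositions increase, weakly or strictly, within each block. Blocks of size one give the simple Hurwitz numbers. A single weak block gives the monotone numbers, and a single strict block gives the count of Grothendieck dessins d'enfant \cite{ALS}. All these numbers are piecewise polynomial in $(\mu,\nu)$, of degree $4g-3+m+n$. This paper concerns the terms of lower degree.

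\subsubsection*{Simple Hurwitz numbers}
Goulden, Jackson, and Vakil \cite{GJV} proved piecewise polynomiality in the simple case. They conjectured its \emph{strong} form: no term has degree below $2g-3+m+n$. Cavalieri, Johnson, and Markwig \cite{CJM} showed that the polynomials are even or odd, and Johnson \cite{Joh} proved the conjecture, together with the alternation in sign of the homogeneous components. Shadrin, Spitz, and Zvonkine \cite{SSZ} extended his theorem to completed cycles of a fixed length.

\subsubsection*{Mixed and weighted Hurwitz numbers}
Piecewise polynomiality for the monotone/simple mixture is due to Goulden, Guay-Paquet, and Novak \cite{GGN}. Our starting point is the paper of Hahn, Kramer, and Lewa\'nski \cite{HKL}. They prove it for the \emph{triply mixed} numbers, which have $p$ unconstrained, $q$ monotone, and $r$ strictly monotone transpositions, and then for any number of blocks. Their theorem gives the top degree. For the lowest degree, they remark that it is governed by $p$, and they propose a formula for the constant term in the monotone case, which we correct in Section~\ref{sec:constant}. Tropical proofs of piecewise polynomiality and further wall-crossing formulae were given in \cite{HL}, and for weighted Hurwitz numbers in \cite{HOW}. The polynomiality theorems of these two papers also bound the degree from above.

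\subsubsection*{Euler characteristics and Jack deformations}
Norbury \cite{Nor} showed that the count of integral metric ribbon graphs, which has one varying profile, evaluates at zero to the Euler characteristic of the moduli space of curves. A non-orientable refinement, which recovers the parametrised Euler characteristic of Goulden, Harer, and Jackson \cite{GHJ}, appears in \cite{CGGO}. Euler characteristics of spaces of covers with two fixed profiles are expressed through class sums in \cite{CGMSS}. Jack deformations of weighted Hurwitz numbers were introduced in \cite{CD}; see \cite{CD,FHKM} for their piecewise polynomiality in the simple case.

\subsection{Results}
Consider mixed Hurwitz numbers with $s\geq1$ non-empty blocks. We prove the following in every genus and every chamber.
\begin{enumerate}
\item The lowest degree of the chamber polynomial is exactly $s-1$, and its lowest component has an explicit constant sign (Theorem~\ref{thm:main}). For triply mixed numbers this degree is
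\[ p+\min(q,1)+\min(r,1)-1. \]
The bound of Goulden--Jackson--Vakil is the case $s=b$.
\item Up to the sign $(-1)^{m+n-1}$, evaluation at $(-\mu,-\nu)$ exchanges weak and strict blocks (Theorem~\ref{thm:main}). In particular, monotone Hurwitz numbers and dessins d'enfant are values of the same polynomials.
\item The constant term for dessins d'enfant is $\chi(\cM_{g,m+n})$ (Theorem~\ref{thm:euler}).
\end{enumerate}
For $m+n\geq3$ we also find the exact set of degrees occurring in the triply mixed numbers whenever $\min(q,r)\leq1$ or $q=r$. In the other cases we show that missing degrees are isolated, and that they do exist (Theorem~\ref{thm:gaps}); we do not classify them. Finally, the lower bound in (1) holds for arbitrary weights and arbitrary intermediate ramification, and (2) and (3) have analogues for every Jack parameter (Theorem~\ref{thm:jack}).

As in \cite{HL}, we expand the monotone operators in power sums of contents. We then use the commutation method of \cite{OP,Joh,SSZ}, with one variable for each power sum. Sharpness rests on the strict positivity of every admissible coefficient of the resulting series. The Jack case needs a different argument: we show that the Nazarov--Sklyanin operators turn the reciprocity law into Ehrhart reciprocity for flow polytopes.

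\subsection{Organisation of the paper}
Section~\ref{sec:prelim} contains the definitions and the operator formulae. In Section~\ref{sec:algorithm} we evaluate the correlators of content power sums. Section~\ref{sec:strong} proves the results on mixed Hurwitz numbers, and Section~\ref{sec:tau} treats general weights and the Jack deformation.

\section{Mixed Hurwitz numbers and the semi-infinite wedge}\label{sec:prelim}

Throughout, $\varsigma(z)=e^{z/2}-e^{-z/2}$ and $\cS(z)=\varsigma(z)/z$. We fix $m,n\geq1$ and put
\[ N=m+n,\qquad d=|\mu|=|\nu|,\qquad x=(\mu_1,\dots,\mu_m,-\nu_1,\dots,-\nu_n). \]
For $I\subset[N]=\{1,\dots,N\}$ we write $x_I=\sum_{i\in I}x_i$. Polynomials in $x$ are regarded as functions on the hyperplane $x_{[N]}=0$.

\subsection{Mixed Hurwitz numbers}

\begin{definition}
A \emph{block type} $\cB$ is a sequence of $s\geq1$ positive integers $b_1,\dots,b_s$, each declared \emph{weak} or \emph{strict}. Suppose that $b=\sum b_a$ equals $2g-2+N$ for an integer $g\geq0$. The \emph{mixed Hurwitz number} $h_\cB(x)$ is $1/d!$ times the number of tuples $(\sigma_1,\tau_1,\dots,\tau_b,\sigma_2)$ in $S_d$ such that:
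\begin{enumerate}
\item $\sigma_2\tau_b\cdots\tau_1\sigma_1=\mathrm{id}$, and the tuple generates a transitive group;
\item $\sigma_1$ and $\sigma_2$ have labelled cycles, of lengths $\mu_i$ and $\nu_j$ respectively;
\item the $\tau_i$ are transpositions, and when they are cut into consecutive blocks of sizes $b_1,\dots,b_s$, their larger entries increase weakly in each weak block and strictly in each strict block.
\end{enumerate}
The \emph{dual} type $\cB^\vee$ is obtained by exchanging weak and strict. We write $e(\cB)$ for the sum of $b_a-1$ over the strict blocks.
\end{definition}

The triply mixed numbers $h_{p,q,r}$ have $p$ blocks of size one, a weak block of size $q$, and a strict block of size $r$, where empty blocks are omitted.

Consider the real cone given by $\mu_i,\nu_j>0$ and $|\mu|=|\nu|$, and let $\cH(m,n)$ be its set of integer points. The \emph{walls} are the hyperplanes $x_I=0$ with $\emptyset\neq I\subsetneq[N]$. The \emph{chambers} are the components of their complement in the cone. We write $\bar\fc$ for the closure of a chamber $\fc$ in $\R^N$.

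\subsection{Operators and connected correlators}
We use the charge zero sector of the semi-infinite wedge space, with basis $v_\lambda$ and vacuum $|0\rangle=v_\emptyset$, as in \cite{OP,HKL}. It carries operators $\cE_a(z)$ for $a\in\Z$, and $\alpha_a=\cE_a(0)$ for $a\neq0$, which satisfy
\begin{equation}\label{eq:comm}
[\cE_a(z),\cE_{a'}(w)]=\varsigma(aw-a'z)\,\cE_{a+a'}(z+w),\qquad [\alpha_a,\alpha_{a'}]=a\,\delta_{a+a',0}.
\end{equation}
The operator $\cE_a(z)$ kills $|0\rangle$ if $a>0$ and kills $\langle0|$ if $a<0$. The operator $\cE_0(z)-1/\varsigma(z)$ is diagonal, with eigenvalue
\[ \sum_{i}\big(e^{z(\lambda_i-i+1/2)}-e^{z(-i+1/2)}\big)=\varsigma(z)\sum_{(i,j)\in\lambda}e^{z(j-i)} \]
on $v_\lambda$.

Connected correlators are defined by
\[ \langle A_1\cdots A_l\rangle=\sum_\pi\prod_{S\in\pi}\Big\langle\prod_{i\in S}A_i\Big\rangle^\circ, \]
where $\pi$ runs over the set partitions of $[l]$ and the order of the factors is kept. For $l\geq2$, induction on $l$ gives two standard rules.
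\begin{itemize}
\item[(C1)] The correlator $\langle A_1\cdots A_l\rangle^\circ$ vanishes if some $A_i$ is a scalar, if $\langle0|A_1$ is a multiple of $\langle0|$, or if $A_l|0\rangle$ is a multiple of $|0\rangle$.
\item[(C2)] We have $\langle\cdots AA'\cdots\rangle^\circ-\langle\cdots A'A\cdots\rangle^\circ=\langle\cdots[A,A']\cdots\rangle^\circ$, where the commutator counts as one entry.
\end{itemize}

\subsection{Content power sums}
Let $\A=\Q[\cc_0,\cc_1,\dots]$, and let $\fm$ be the ideal generated by all the $\cc_k$. We let $\cc_k$ act on $v_\lambda$ by $\sum_{(i,j)\in\lambda}(j-i)^k$. Thus
\begin{equation}\label{eq:C}
\mathsf C(z):=\sum_{k\geq0}\cc_k\frac{z^k}{k!}\quad\text{acts as}\quad\frac{\cE_0(z)}{\varsigma(z)}-\frac1{\varsigma(z)^2}.
\end{equation}
For $\bk=(k_1,\dots,k_l)$ we write $|\bk|=\sum k_a$ and $\bk!=\prod k_a!$, and we call $l$ the \emph{length} of the monomial $\cc_\bk=\cc_{k_1}\cdots\cc_{k_l}$. Put
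\[ H_\bk(x)=\frac{1}{\prod_i|x_i|}\big\langle\alpha_{\mu_1}\cdots\alpha_{\mu_m}\,\cc_{k_1}\cdots\cc_{k_l}\,\alpha_{-\nu_1}\cdots\alpha_{-\nu_n}\big\rangle^\circ, \]
a correlator with $N+l$ entries, and extend $\cc_\bk\mapsto H_\bk$ to a linear map $F\mapsto H_F$ on $\A$. A connected correlator of this kind vanishes if it contains no $\alpha$, or if the indices of its $\alpha$'s have non-zero sum. Inside a chamber, the superscript $\circ$ may therefore be dropped.

Define $\mathsf h_k,\mathsf e_k\in\A$ by
\[ \sum_{k\geq0}\mathsf h_ku^k=\exp\sum_{k\geq1}\frac{\cc_ku^k}{k},\qquad \sum_{k\geq0}\mathsf e_ku^k=\exp\sum_{k\geq1}(-1)^{k-1}\frac{\cc_ku^k}{k}. \]
They are exchanged by the ring involution $\omega\colon\cc_k\mapsto(-1)^{k-1}\cc_k$. Let $F_\cB$ be the product of $\mathsf h_{b_a}$ over the weak blocks and $\mathsf e_{b_a}$ over the strict blocks.

\begin{lemma}\label{lem:operator}
We have $h_\cB=H_{F_\cB}$ on $\cH(m,n)$.
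\end{lemma}
\begin{proof}
This is well known; compare \cite{GGN,HKL}. Let the block sizes range over all non-negative integers, and mark them by formal variables. The generating series of the $F_\cB$ is then $e^X$, with $X$ linear in the $\cc_k$. By the theorem of Jucys \cite{Juc} and the Frobenius formula, the series counting tuples that need not be transitive is $\langle\prod\alpha_{\mu_i}\,e^X\prod\alpha_{-\nu_j}\rangle/\prod|x_i|$. In terms of connected correlators it equals
\[ \sum_\pi\prod_{I\in\pi}H_{e^X}\big((x_i)_{i\in I}\big), \]
where $\pi$ runs over the partitions of $[N]$ into sets $I$ with $x_I=0$.

Monotone sequences supported on disjoint sets merge into a monotone sequence in exactly one way. Decomposing a tuple into orbits therefore gives the same expression, with $H_{e^X}$ replaced by the series of transitive counts. The lemma follows by induction on $N$.
\end{proof}

\section{Johnson's algorithm for content power sums}\label{sec:algorithm}

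In this section we prove the following analogue, for arbitrary products of content power sums, of the strong polynomiality theorems of \cite{Joh,SSZ}.

\begin{theorem}\label{thm:structure}
Let $l\geq1$ and $\bk\in\Z_{\geq0}^l$. Then $H_\bk=0$ unless $|\bk|=2g-2+N$ for an integer $g\geq0$. In that case, for each chamber $\fc$ there are homogeneous polynomials $P^\fc_{\bk,\gamma}$ of degree $l-1+2\gamma$, for $0\leq\gamma\leq g$, such that
\[ H_\bk(x)=\sum_{\gamma=0}^g(-1)^{g-\gamma}P^\fc_{\bk,\gamma}(x)\qquad\text{and}\qquad P^\fc_{\bk,\gamma}(x)>0 \]
for all $x\in\bar\fc\cap\cH(m,n)$.
\end{theorem}

Put $Z=z_1+\dots+z_l$. For $y\in\Z^l$ with sum zero, let
\[ K(y;z)=\cS(Z)\,\big\langle\cE_{y_1}(z_1)\cdots\cE_{y_l}(z_l)\big\rangle^\circ. \]
For $l=1$ this is $1/Z$. For $l\geq2$, choose an index $i$ such that $y_i\leq0$ and $y_j\geq0$ for all $j<i$, and move the $i$-th operator to the far left. By (C1), (C2), and \eqref{eq:comm},
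\begin{equation}\label{eq:rec}
K(y;z)=\sum_{j<i}\varsigma(y_jz_i-y_iz_j)\,K(y^{ji};z^{ji}),
\end{equation}
where the superscript means that the $i$-th entry is added to the $j$-th and then deleted. Iterating, we write $K$ as a finite, possibly empty, sum of products
\begin{equation}\label{eq:products}
Z^{-1}\varsigma(Q_1)\cdots\varsigma(Q_{l-1}).
\end{equation}
Each $Q_a$ is bilinear in $y$ and $z$, and has non-negative coefficients as a form in $z$. The last one is a multiple of $Z$. So for $l\geq2$, $K$ is a power series with non-negative coefficients.

For any $x\in\Z^N$ with sum zero, define
\begin{equation}\label{eq:V}
V_l(x;z)=\sum_{I_1\sqcup\dots\sqcup I_l=[N]}K(x_{I_1},\dots,x_{I_l};z)\prod_{a=1}^l\Big(z_a^{|I_a|-1}\prod_{i\in I_a}\cS(x_iz_a)\Big),
\end{equation}
where the sets $I_a$ may be empty.

\begin{lemma}\label{lem:factor}
For $x\in\cH(m,n)$,
\begin{equation}\label{eq:factor}
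\sum_{\bk\in\Z_{\geq0}^l}H_\bk(x)\frac{z^\bk}{\bk!}=\frac{V_l(x;z)}{\cS(Z)\,\cS(z_1)\cdots\cS(z_l)}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:C} and (C1), the left-hand side is
\begin{equation}\label{eq:lhs}
\frac{\big\langle\prod_i\alpha_{\mu_i}\prod_a\cE_0(z_a)\prod_j\alpha_{-\nu_j}\big\rangle^\circ}{\prod_i|x_i|\prod_a\varsigma(z_a)}.
\end{equation}
Move every $\alpha_{\mu_i}$ to the right and every $\alpha_{-\nu_j}$ to the left. Commutators of two $\alpha$'s are scalars and contribute nothing. Hence each $\alpha_{x_i}$ is absorbed by one of the $\cE$-operators. If it is the $a$-th one, its index changes by $x_i$, and we gain the factor $\varsigma(|x_i|z_a)=|x_i|z_a\cS(x_iz_a)$. Summing over the choices gives \eqref{eq:factor}.
\end{proof}

\begin{lemma}\label{lem:homog}
For each chamber $\fc$ there are polynomials $V^\fc_\bk$ such that
\[ V_l(x;z)=\sum_{\bk\in\Z_{\geq0}^l}V^\fc_\bk(x)z^\bk\qquad\text{for all }x\in\bar\fc\cap\Z^N. \]
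The polynomial $V^\fc_\bk$ is zero unless $|\bk|=N-2+2\gamma$ for an integer $\gamma\geq0$, and it is then homogeneous of degree $l-1+2\gamma$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:rec} to a term of \eqref{eq:V}. Every entry $y_j$ that arises is a form $x_I$, which is identically zero or has constant sign on $\fc$. At each step, take for $i$ the first entry that is non-positive on $\fc$. This choice is admissible on all of $\bar\fc$, so one sum of products \eqref{eq:products} is valid on all of $\bar\fc\cap\Z^N$.

Every term of $\prod\varsigma(Q_a)\prod\cS(x_iz_a)$ has the same degree in $x$ as in $z$, of the form $l-1+2\gamma$. The remaining factor $Z^{-1}\prod z_a^{|I_a|-1}$ has degree $N-l-1$. This gives the stated degrees. By Lemma~\ref{lem:factor}, the coefficients of monomials with a negative exponent vanish at all integer points of $\fc$, and hence vanish identically.
\end{proof}

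\begin{lemma}\label{lem:positive}
If $|\bk|=N-2+2\gamma$ with $\gamma\in\Z_{\geq0}$, then $V_\bk^\fc(x)>0$ for all $x\in\bar\fc\cap\cH(m,n)$.
\end{lemma}
\begin{proof}
For $l=1$ we have $V_1=z^{N-2}\prod_i\cS(x_iz)$, and the statement is clear. Let $l\geq2$, and write $\succeq$ for coefficientwise comparison. We first show that
\begin{equation}\label{eq:chain}
K(y;z)\succeq z_2\cdots z_{l-1}\,\cS(Z)\qquad\text{if }y_1+\dots+y_a>0\text{ for all }1\leq a<l.
\end{equation}
For $l=2$ this holds because $K=y_1\cS(y_1Z)$. For $l>2$, let $i$ be the first index with $y_i\leq0$. Then $i\geq2$, and we keep only the term $j=i-1$ of \eqref{eq:rec}. Merging adjacent entries preserves the hypothesis, so induction applies to this term.
\begin{itemize}
\item If $i<l$, the factor $\varsigma$ is $\succeq z_i$, since $y_{i-1}\geq1$. The other factor is $\succeq z_2\cdots z_{l-1}\cS(Z)/z_i$.
\item If $i=l$, the factor $\varsigma$ is $\succeq z_{l-1}$, since $-y_l\geq1$. The other factor is $\succeq z_2\cdots z_{l-2}\cS(Z)$.
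\end{itemize}
This proves \eqref{eq:chain}.

Choose $\bk'$ with $0\leq k_a'\leq k_a$ and $|\bk'|=N-2$. Cut $[N]$ into consecutive intervals $I_1,\dots,I_l$ of sizes
\[ k_1'+1,\ k_2',\ \dots,\ k_{l-1}',\ k_l'+1. \]
The positive entries of $x$ come first, so $x_1+\dots+x_j>0$ for $1\leq j<N$. By \eqref{eq:chain}, the corresponding term of \eqref{eq:V} is $\succeq z^{\bk'}\cS(Z)$, in which $z^\bk$ has a positive coefficient. All other terms have non-negative coefficients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
All even Taylor coefficients of $1/\cS(\mathrm iz)=(z/2)/\sin(z/2)$ are positive. Therefore
\begin{equation}\label{eq:beta}
\frac1{\cS(Z)\cS(z_1)\cdots\cS(z_l)}=\sum_{|\bj|\text{ even}}(-1)^{|\bj|/2}\beta_\bj z^\bj,\qquad\text{with all }\beta_\bj>0.
\end{equation}
By the three lemmata, the theorem holds with
\begin{equation}\label{eq:components}
P^\fc_{\bk,\gamma}=\bk!\sum_{\substack{0\leq\bj\leq\bk\\|\bj|=2g-2\gamma}}\beta_\bj V^\fc_{\bk-\bj}.
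\end{equation}
The sum is non-empty because $2g-2\gamma\leq|\bk|$.
\end{proof}

For $F\in\fm$, we denote by $P_F^\fc$ the polynomial that equals $H_F$ on $\bar\fc\cap\cH(m,n)$.

\begin{corollary}\label{cor:general}
If $F\in\fm^s$ with $s\geq1$, then $P^\fc_F$ has no terms of degree less than $s-1$, and
\[ P^\fc_F(-x)=(-1)^{N-1}P^\fc_{\omega F}(x). \]
\end{corollary}
\begin{proof}
We may take $F=\cc_\bk$, of length $l\geq s$, with $|\bk|\equiv N$ modulo $2$. All degrees in $P^\fc_F$ are of the form $l-1+2\gamma$, and $\omega F=(-1)^{N-l}F$.
\end{proof}

\section{Strong piecewise polynomiality for mixed Hurwitz numbers}\label{sec:strong}

\subsection{The extreme degrees and reciprocity}

\begin{theorem}[Sharp strong piecewise polynomiality]\label{thm:main}
Let $\cB$ be a block type with $s$ blocks and total size $b=2g-2+m+n$, and let $\fc$ be a chamber. There is a polynomial $P_\cB^\fc$ which equals $h_\cB$ on $\bar\fc\cap\cH(m,n)$ and has the following properties.
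\begin{enumerate}
\item Its degree is exactly $4g-3+m+n$. Its top component is positive on $\bar\fc\cap\cH(m,n)$.
\item Its lowest degree is exactly $s-1$. Its lowest component is non-zero, of sign $(-1)^{g+e(\cB)}$, at every point of $\bar\fc\cap\cH(m,n)$.
\item It satisfies the reciprocity law
\[ P^\fc_\cB(-\mu,-\nu)=(-1)^{m+n-1}P^\fc_{\cB^\vee}(\mu,\nu). \]
\end{enumerate}
\end{theorem}

\begin{remark}
For simple Hurwitz numbers, $s=b$ and $h_\cB=h_{\cB^\vee}$. Then (2) is the bound proved in \cite{Joh}, and (3) is the parity theorem of \cite{CJM}.
\end{remark}

\begin{proof}
By Lemma~\ref{lem:operator} we may take $P^\fc_\cB=P^\fc_{F_\cB}$. The element $F_\cB$ is a combination of monomials $\cc_\bk$ with $|\bk|=b$ and lengths $s\leq l\leq b$. It has exactly one term of length $s$ and exactly one of length $b$, namely
\[ (-1)^{e(\cB)}\frac{\cc_{b_1}\cdots\cc_{b_s}}{b_1\cdots b_s}\qquad\text{and}\qquad\frac{\cc_1^b}{b_1!\cdots b_s!}. \]
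By Theorem~\ref{thm:structure}, a monomial of length $l$ contributes in degrees $l-1+2\gamma$ with $0\leq\gamma\leq g$. The smallest such degree is $s-1$, and it arises only for $(l,\gamma)=(s,0)$. The component of that degree is therefore
\[ \frac{(-1)^{g+e(\cB)}}{b_1\cdots b_s}\,P^\fc_{(b_1,\dots,b_s),0}, \]
which proves (2). The largest degree is $b-1+2g=4g-3+N$, and it arises only for $(l,\gamma)=(b,g)$, which proves (1). Since $\omega F_\cB=F_{\cB^\vee}$, part (3) follows from Corollary~\ref{cor:general}.
\end{proof}

\begin{remark}
If $|\bk|=N-2$, then $\bk!\,V^\fc_\bk$ is the genus zero number $H_\bk$. So \eqref{eq:components} expresses the lowest component, in any genus, through genus zero numbers and Bernoulli numbers.
\end{remark}

\subsection{The constant term for dessins d'enfant and monotone Hurwitz numbers}\label{sec:constant}
By Theorem~\ref{thm:main}, there is a constant term exactly when there is one block. We write $P^{\fc,\leq}_g$ and $P^{\fc,<}_g$ for the polynomials of one weak block and of one strict block. Harer and Zagier \cite{HZ} proved that the orbifold Euler characteristic of the moduli space of smooth pointed curves is
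\[ \chi(\cM_{g,N})=(-1)^N(2g-3+N)!\,\frac{(2g-1)B_{2g}}{(2g)!},\qquad\text{where }\frac z{e^z-1}=\sum_{k\geq0}B_k\frac{z^k}{k!}. \]

\begin{theorem}\label{thm:euler}
If $2g-2+m+n>0$, then in every chamber
\[ P^{\fc,<}_g(0)=\chi(\cM_{g,m+n}),\qquad P^{\fc,\leq}_g(0)=(-1)^{m+n-1}\chi(\cM_{g,m+n}). \]
\end{theorem}
\begin{proof}
Elements of $\fm^2$ contribute no constant term, and $\mathsf e_b\equiv(-1)^{b-1}\cc_b/b$ modulo $\fm^2$. Since $V_1(0;z)=z^{N-2}$, equation \eqref{eq:factor} gives
\[ P_g^{\fc,<}(0)=(-1)^{N-1}(b-1)!\,[z^{2g}]\,\cS(z)^{-2}. \]
Moreover,
\[ \cS(z)^{-2}=-z^2\frac{d}{dz}\frac1{e^z-1}=\sum_{k\geq0}(1-k)B_k\frac{z^k}{k!}. \]
This proves the first formula. The second follows by reciprocity.
\end{proof}

\begin{remark}
Here are two examples, with the upper sign for monotone numbers and the lower sign for dessins:
\[ h_0\big((\mu_1,\mu_2),(\nu_1,\nu_2)\big)=\max(\mu_1,\mu_2,\nu_1,\nu_2)\pm1,\qquad h_1\big((d),(d)\big)=\frac{(d^2-1)(d\pm2)}{24}. \]
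They agree with $\chi(\cM_{0,4})=-1$ and $\chi(\cM_{1,2})=\frac1{12}$. The expression for the monotone constant term in \cite[Section 4.2]{HKL} is not symmetric in $m$ and $n$, and gives $0$ and $1$ in these examples instead of $1$ and $-\frac1{12}$. It should be replaced by Theorem~\ref{thm:euler}.
\end{remark}

\subsection{The intermediate degrees for triply mixed Hurwitz numbers}
One might expect every degree between the two bounds to occur, unless reciprocity forbids it. For $m+n\geq3$ this is true when $\min(q,r)\leq1$ or $q=r$, but it is false in general.

\begin{theorem}\label{thm:gaps}
Let $m+n\geq3$ and $p+q+r=2g-2+m+n$. Put
\[ s=p+\min(q,1)+\min(r,1),\qquad\Delta=4g-3+m+n, \]
and let $D$ be the set of degrees that occur in at least one chamber polynomial of $h_{p,q,r}$.
\begin{enumerate}
\item If $q=r$ or $\max(q,r)\leq1$, then $D=\{s-1,s+1,s+3,\dots,\Delta\}$.
\item If $\min(q,r)\leq1<\max(q,r)$, then $D=\{s-1,s,s+1,\dots,\Delta\}$.
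\item Let $q\neq r$ and $q,r\geq2$. Then $D$ contains at least one of any two consecutive integers in $[s-1,\Delta]$. However, if $g=0$, $m=1$, and $q+r=3(q-r)^2$, then $\Delta-2$ lies in this interval but not in $D$.
\end{enumerate}
\end{theorem}

\begin{remark}
The last equation is solved by the pairs of pentagonal numbers $\frac12(3k^2\pm k)$ with $k\geq2$. The first two are $(q,r)=(7,5)$ and $(15,12)$.
\end{remark}

\begin{proof}
Let $F=\cc_1^p\mathsf h_q\mathsf e_r$. The numbers are symmetric under $\mu\leftrightarrow\nu$, so we may assume $n\geq2$. The inequalities $\mu_2+\dots+\mu_m<\nu_j$, for all $j$, determine the sign of every $x_I$. They therefore define a chamber $\fc$. Its closure contains the points
\[ x^0=(d,0,\dots,0,-\nu_1,\dots,-\nu_n),\qquad d=|\nu|. \]
We compute the restriction of $P^\fc_F$ to these points.

For $m=1$, evaluate \eqref{eq:lhs} by repeatedly replacing the first two entries by their commutator, as (C1) and (C2) allow. The numerator becomes $\prod_a\varsigma(dz_a)\prod_j\varsigma(\nu_jZ)/\varsigma(Z)$. For $m>1$, each zero entry of $x^0$ multiplies \eqref{eq:V} by $Z$. In all cases,
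\[ V_l(x^0;z)=d^{\,l-1}Z^{N-2}\prod_{a=1}^l\cS(dz_a)\prod_{j=1}^n\cS(\nu_jZ). \]
Put $\sigma_\gamma(\nu)=[Z^{2\gamma}]\prod_j\cS(\nu_jZ)$. Lemma~\ref{lem:homog} applies at $x^0$, and gives
\[ P_F^\fc(x^0)=\sum_{\gamma=0}^g\sigma_\gamma(\nu)R_\gamma(d), \]
where a monomial $\cc_\bk$ of length $l$ contributes to $R_\gamma(d)$ its coefficient in $F$ times
\begin{equation}\label{eq:R}
\bk!\,d^{\,l-1}[z^\bk]\,\frac{Z^{N-2+2\gamma}}{\cS(Z)}\prod_{a=1}^l\frac{\cS(dz_a)}{\cS(z_a)}.
\end{equation}
The polynomial $\sigma_\gamma$ is homogeneous of degree $2\gamma$, and $\sigma_\gamma(t,d-t,0,\dots,0)$ has degree exactly $2\gamma$ in $t$. Hence the $\sigma_\gamma$ are linearly independent over $\Q[d]$, and
\begin{equation}\label{eq:criterion}
[d^j]R_\gamma\neq0\quad\Longrightarrow\quad j+2\gamma\in D.
\end{equation}

\emph{Low degrees.} The expression \eqref{eq:R} is $d^{\,l-1}$ times an even polynomial in $d$. By \eqref{eq:beta}, the constant term of this even polynomial is non-zero, of sign $(-1)^{g-\gamma}$. As $F$ has exactly one monomial of the minimal length $s$, we get $[d^{s-1}]R_\gamma\neq0$. Thus $s-1+2\gamma\in D$ for $0\leq\gamma\leq g$.

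In case (2), exactly one block has size at least two. So $F$ has monomials of length $s+1$, and their coefficients all have the same sign. Only these monomials contribute to $[d^s]R_\gamma$. Thus in case (2) we also have $s+2\gamma\in D$ for $0\leq\gamma\leq g$.

\emph{High degrees.} For $\gamma=g$, the expression \eqref{eq:R} equals $b!\,d^{\,l-1}$. The substitution $\cc_k\mapsto d$ sends $\mathsf h_q$ to $\binom{d+q-1}q$ and $\mathsf e_r$ to $\binom dr$. Therefore
\begin{equation}\label{eq:Rg}
R_g(d)=\frac{b!}{q!\,r!}\,d^{s-1}f(d),\qquad f(d)=\prod_{i=1}^{q-1}(d+i)\prod_{i=1}^{r-1}(d-i).
\end{equation}
By \eqref{eq:criterion}, $s-1+2g+j\in D$ whenever $[d^j]f\neq0$. Note that $s-1+2g+\deg f=\Delta$.

In case (1), $f=\prod_{i=1}^{q-1}(d^2-i^2)$, and all its even coefficients are non-zero. The degrees of the other parity are excluded by reciprocity, since $\omega F=F$. In case (2), all roots of $f$ have the same sign, so all its coefficients are non-zero. Together with the low degrees and Theorem~\ref{thm:main}, this proves (1) and (2).

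In case (3), $f$ has only real roots and $f(0)\neq0$. If two consecutive coefficients vanished, some non-zero derivative of $f$ would have a multiple root at $0$. By Rolle's theorem, $f$ itself would then vanish at $0$. This proves the first assertion of (3).

Finally, for $g=0$ and $m=1$ there is a single chamber, and its polynomial is \eqref{eq:Rg}. Up to a non-zero factor, the coefficient of $d^{\Delta-2}$ is the second elementary symmetric function of the $M=q+r-1$ integers $1-r,\dots,q-1$. With $t=(q-r)/2$, their sum is $Mt$ and the sum of their squares is $Mt^2+M(M^2-1)/12$. This elementary symmetric function is therefore
\[ \frac1{12}\binom M2\big(3(q-r)^2-(q+r)\big). \]
Since $\Delta-2=p+q+r-3\geq p+1=s-1$, the proof is complete.
\end{proof}

\begin{remark}
Unlike Theorem~\ref{thm:main}, this theorem does not describe each chamber separately: the proof exhibits the degrees in one chamber. We leave open the intermediate degrees in an arbitrary chamber, the case $m=n=1$, and the full list of gaps in case (3).
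\end{remark}

\section{Hypergeometric tau functions and their Jack deformation}\label{sec:tau}

\subsection{Arbitrary weights and arbitrary ramification}
Let $G(z)=\exp\sum_{k\geq1}\psi_kz^k$, with real $\psi_k$, and let $b=2g-2+N>0$. The connected $G$-weighted double Hurwitz numbers are the $H_F$ with
\[ F=[u^b]\exp\sum_{k\geq1}\psi_k\cc_ku^k. \]
Up to the labelling of parts, they are the coefficients of the logarithm of the hypergeometric tau function with weight $G$. We denote their chamber polynomials by $P^{\fc,G}_g$. Let $s_G(b)$ be the least number of parts of a partition of $b$ into integers $k$ with $\psi_k\neq0$. We assume that such a partition exists, since otherwise $F=0$.

\begin{proposition}
The polynomial $P_g^{\fc,G}$ has no terms of degree less than $s_G(b)-1$. This degree occurs in every chamber if $\psi_k\geq0$ for all $k$, or if $(-1)^{k-1}\psi_k\geq0$ for all $k$. For every $G$, with $G^\vee(z)=1/G(-z)$, we have
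\[ P_g^{\fc,G}(-x)=(-1)^{N-1}P_g^{\fc,G^\vee}(x),\qquad P_g^{\fc,G}(0)=(-1)^{b-1}b\,\psi_b\,\chi(\cM_{g,N}). \]
\end{proposition}
\begin{proof}
The shortest monomials of $F$ have length $s_G(b)$. Under either sign condition their coefficients have a common sign, so their contributions cannot cancel, by Theorem~\ref{thm:structure}. The two formulae follow from Corollary~\ref{cor:general} and Theorem~\ref{thm:euler}, because $\omega$ replaces $G$ by $G^\vee$ and $F\equiv\psi_b\cc_b$ modulo $\fm^2$.
\end{proof}

The bound of Goulden--Jackson--Vakil also survives when the intermediate ramification is not simple.

\begin{proposition}
Let $\rho^1,\dots,\rho^s$, with $s\geq1$, be non-empty partitions without parts equal to $1$. Count covers with labelled profiles $\mu$ and $\nu$ over $0$ and $\infty$, with profiles $(\rho^a,1,\dots,1)$ over $s$ further fixed points, and with no other ramification. In each chamber this count is a polynomial with no terms of degree less than $s-1$.
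\end{proposition}
\begin{proof}
Let $f_\rho(\lambda)$ be the eigenvalue of the class sum of $(\rho,1,\dots,1)$ on the representation $\lambda$, taken to be zero if $|\lambda|<|\rho|$. By Kerov and Olshanski \cite{KO}, $f_\rho$ is a polynomial in the coefficients of the eigenvalue of $\cE_0(z)$. So it is given by an element of $\A$, which lies in $\fm$ because $f_\rho(\emptyset)=0$. By the Frobenius formula the count is $H_F$ with $F=\prod_af_{\rho^a}\in\fm^s$, and Corollary~\ref{cor:general} applies.
\end{proof}

\subsection{Reciprocity and the constant term for all Jack parameters}
From now on $\alpha$ denotes the Jack parameter, and scalars are extended to $\Q(\alpha)$. Let $\mathsf p_k$ be the power sum symmetric functions, and put $\mathsf p_0=0$ and $\mathsf p_{-k}=\alpha k\,\partial/\partial\mathsf p_k$. The operators $\mathsf p_k$ and $\mathsf p_{-k}$ are adjoint for the Jack scalar product $\langle\cdot,\cdot\rangle_\alpha$. A box $(i,j)$ now has content $c=\alpha(j-1)-(i-1)$, and $\cc_k$ acts on the Jack function $J_\lambda$ by the sum of $c^k$ over the boxes of $\lambda$. For an integer point $x$ of a chamber, define
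\[ H^\alpha_F(x)=\frac{\langle\mathsf p_\mu,F\mathsf p_\nu\rangle_\alpha}{\alpha^{N-1}\prod_i|x_i|}. \]
This equals $H_F(x)$ at $\alpha=1$. Up to a factor $\alpha$ and the labelling of parts, these numbers include the weighted double Hurwitz numbers of Chapuy and Do\l\k{e}ga \cite{CD}, whose deformation parameter is $\alpha-1$.

Put $\Theta(z)=(e^{\alpha z}-1)(1-e^{-z})$, and define a ring involution $\omega_\alpha$ of $\A$ by
\[ \omega_\alpha\mathsf C(z)=-e^{(1-\alpha)z}\,\mathsf C(-z). \]
It sends $\mathsf h_k$ to the $k$-th elementary symmetric function of the shifted contents $c+\alpha-1$.

\begin{theorem}\label{thm:jack}
Let $F\in\fm$, and let $x$ be an integer point of a chamber. There is a polynomial $E_F(t)$ with $E_F(t)=H^\alpha_F(tx)$ for all positive integers $t$, and
\[ E_F(-t)=(-1)^{N-1}E_{\omega_\alpha F}(t). \]
The constant term $E_F(0)$ does not depend on $x$. It vanishes for $F\in\fm^2$, and
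\[ \sum_{k\geq0}E_{\cc_k}(0)\frac{z^k}{k!}=\frac{\alpha z^N}{\Theta(z)}. \]
In particular, if $b=2g-2+N>0$ with $g\in\frac12\Z_{\geq0}$, the constant term for dessins d'enfant is
\begin{equation}\label{eq:GHJ}
E_{\mathsf e_b}(0)=(-1)^{b-1}(b-1)!\,[z^{2g}]\frac{\alpha z^2}{(e^{\alpha z}-1)(1-e^{-z})}.
\end{equation}
\end{theorem}

\begin{remark}
For $g\geq1$, the right-hand side of \eqref{eq:GHJ} is the parametrised Euler characteristic $\xi^N_{2g-1}(1/\alpha)$ of \cite{GHJ}. For instance, at $\alpha=2$ the series equals $\cS(z)^{-2}-z^2/\varsigma(2z)$. For integer $g$ we recover $\chi(\cM_{g,N})$. For half-integer $g\geq\frac32$ we obtain $2^{1-N}$ times the Euler characteristic, given in \cite[Theorem 2.1]{GHJ}, of the moduli space of real curves of genus $2g-1$ with no real points and $N$ marked conjugate pairs.
\end{remark}

The proof uses two known results. For the first, let $L_{ij}=(\alpha-1)j\,\delta_{ij}+\mathsf p_{j-i}$ for $i,j\geq0$. For $k\geq2$ put
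\[ M_k=\sum_{y_1,\dots,y_{k-1}\geq0}L_{0y_1}L_{y_1y_2}\cdots L_{y_{k-1}0}, \]
and let $M_k^+$ be the same sum restricted to $y_1,\dots,y_{k-1}\geq1$. Nazarov and Sklyanin \cite[Theorem 2]{NS} proved that $1-\sum_kM_k^+u^{-k}=T(u)^{-1}$, where $T(u)$ acts on $J_\lambda$ by
\[ \prod_{\square\in\lambda}\frac{(u-c)(u-c-\alpha+1)}{(u-c-\alpha)(u-c+1)}. \]

The second is weighted Ehrhart reciprocity \cite[Proposition 4.1]{BV}. Let $\Pi$ be a non-empty lattice polytope, and let $\varphi$ be a homogeneous polynomial. The sum of $\varphi$ over the lattice points of $t\Pi$ is a polynomial in $t$, with constant term $\varphi(0)$. For $t\geq1$, its value at $-t$ is $(-1)^{\dim\Pi+\deg\varphi}$ times the sum of $\varphi$ over the lattice points of the relative interior of $t\Pi$. (If $\Pi$ is not full-dimensional, translate a vertex $v$ to the origin and expand $\varphi(tv+\cdot)$ in powers of $t$.)

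Path expansions of the Nazarov--Sklyanin operators were used by Moll \cite{Mol} for random partitions, and flow polytopes were used in \cite{CJM} for simple Hurwitz numbers.

\begin{proof}[Proof of Theorem~\ref{thm:jack}]
\emph{Generators.} Cutting a sequence $(y_a)$ at its zeros, and using $L_{00}=0$, gives $1+\sum_kM_ku^{-k}=T(u)$. The eigenvalue of $T(u)$ shows that
\begin{equation}\label{eq:logT}
\log T(u)=\sum_{k\geq2}(k-1)!\,u^{-k}\,[z^k]\,\Theta(z)\mathsf C(z).
\end{equation}
We use \eqref{eq:logT} to regard $M_k$ and $M_k^+$ as elements of $\fm$. Then $M_k$ is a non-zero multiple of $\cc_{k-2}$ plus a polynomial in the earlier $\cc_j$. So the products $M_\bk=M_{k_1}\cdots M_{k_l}$ with $l\geq1$ span $\fm$, and those with $l\geq2$ span $\fm^2$. Since $\Theta(-z)=e^{(1-\alpha)z}\Theta(z)$, we have $\omega_\alpha T(u)=T(-u)^{-1}$. Equivalently,
\begin{equation}\label{eq:omegaM}
\omega_\alpha M_k=(-1)^{k-1}M_k^+.
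\end{equation}

\emph{Diagrams.} Expand $\langle\mathsf p_\mu,M_\bk\mathsf p_\nu\rangle_\alpha$ by Wick's theorem. Each $\mathsf p_{-w}$, with $w>0$, is contracted with a $\mathsf p_w$ to its right, with weight $\alpha w$. Since $x$ lies in a chamber, a part of $\mu$ can be contracted with a part of $\nu$ only if $N=2$. That term vanishes, because $M_\bk\cdot1=0$.

The other terms are indexed by finitely many diagrams $\Gamma$. The vertices of $\Gamma$ are the $|\bk|$ factors $L$, ordered from left to right. Consecutive factors of the same $M_{k_a}$ are joined by a \emph{path edge}. Each vertex has exactly one of three roles:
\begin{itemize}
\item it carries a \emph{leg} $i\in[N]$, meaning that it is contracted with the part $|x_i|$; each leg occurs once;
\item it is contracted with one other vertex, and is joined to it by an edge called a \emph{chord};
\item it is a \emph{diagonal} entry of $L$, and is not at an end of its path.
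\end{itemize}
Orient all edges from left to right. Label each path edge by its summation index $y$, and each chord by its index $w$. The labels form a flow: outflow minus inflow is $x_i$ at the vertex with leg $i$, and zero at all other vertices.

Let $\Pi_\Gamma$ be the set of non-negative real flows with these net outflows. It is bounded because $\Gamma$ has no directed cycles, and its vertices are integral because incidence matrices of directed graphs are totally unimodular. Put
\[ \varphi_\Gamma=\prod_{\text{chords}}\alpha w\prod_{\text{diagonal vertices}}(\alpha-1)y, \]
where $y$ is the flow entering the diagonal vertex. The legs contribute the factor $\alpha^N\prod|tx_i|$ at the point $tx$, and a chord with $w=0$ contributes zero. Hence
\begin{equation}\label{eq:flows}
H^\alpha_{M_\bk}(tx)=\alpha\sum_\Gamma\ \sum_{f\in t\Pi_\Gamma\text{ integral}}\varphi_\Gamma(f).
\end{equation}
The same formula holds for $M_\bk^+=M_{k_1}^+\cdots M_{k_l}^+$, with $f$ restricted to flows that are positive on every edge.

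\emph{Interiors.} We may discard every $\Gamma$ for which $\varphi_\Gamma$ vanishes on all of $\Pi_\Gamma$. For any other $\Gamma$, choose $f\in\Pi_\Gamma$ with $\varphi_\Gamma(f)\neq0$. Each vertex, whatever its role, then meets an edge on which $f$ is positive. Consider a connected component of the support of $f$. Its leftmost vertex has positive net outflow, and so carries a leg. The set $I$ of its legs is thus non-empty, and $x_I=0$. Since $x$ lies in a chamber, $I=[N]$. The support is therefore connected and contains all vertices.

Every edge outside the support now lies on an undirected cycle whose other edges are in the support. Adding small circulations along these cycles makes $f$ positive on all edges. It follows that the relative interior of $\Pi_\Gamma$ consists exactly of the positive flows, and that $\dim\Pi_\Gamma$ is the first Betti number of the connected graph $\Gamma$. If there are $\kappa$ chords and $\eta$ diagonal vertices, then
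\[ \dim\Pi_\Gamma=\kappa-l+1,\qquad\deg\varphi_\Gamma=\kappa+\eta,\qquad|\bk|=N+2\kappa+\eta. \]

\emph{Reciprocity.} By Ehrhart reciprocity, \eqref{eq:flows} is a polynomial in $t$, and
\[ E_{M_\bk}(-t)=(-1)^{|\bk|-l-N+1}E_{M_\bk^+}(t)=(-1)^{N-1}E_{\omega_\alpha M_\bk}(t), \]
where the last step uses \eqref{eq:omegaM}. By linearity this proves the first assertion.

\emph{Constant term.} We have $\varphi_\Gamma(0)\neq0$ only if $\kappa=\eta=0$. Connectedness then forces $l=1$ and $k_1=N$. Such a diagram is an ordering of the legs, and $\Pi_\Gamma$ is non-empty exactly when all partial sums of the $x_i$ in that order are non-negative. In a chamber, the $N$ partial sums of any ordering are distinct, so exactly one of its cyclic rotations has this property. Hence $E_{M_k}(0)=\alpha(N-1)!\,\delta_{k,N}$, and $E_F(0)=0$ for $F\in\fm^2$.

By \eqref{eq:logT}, $M_k\equiv(k-1)!\,[z^k]\Theta(z)\mathsf C(z)$ modulo $\fm^2$. So the map $F\mapsto E_F(0)$ sends $\Theta(z)\mathsf C(z)$ to $\alpha z^N$. Finally, \eqref{eq:GHJ} follows from $\mathsf e_b\equiv(-1)^{b-1}\cc_b/b$ modulo $\fm^2$.
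\end{proof}

At $\alpha=1$, this gives a second proof of Theorem~\ref{thm:main}(3) and Theorem~\ref{thm:euler}.

\begin{thebibliography}{CGMSS26}

\bibitem[ALS16]{ALS} A.~Alexandrov, D.~Lewa\'nski, and S.~Shadrin, \emph{Ramifications of Hurwitz theory, KP integrability and quantum curves}, J. High Energy Phys. (2016), no.~5, 124.

\bibitem[BV97]{BV} M.~Brion and M.~Vergne, \emph{Lattice points in simple polytopes}, J. Amer. Math. Soc. 10 (1997), 371--392.

\bibitem[CJM11]{CJM} R.~Cavalieri, P.~Johnson, and H.~Markwig, \emph{Wall crossings for double Hurwitz numbers}, Adv. Math. 228 (2011), 1894--1937.

\bibitem[CD22]{CD} G.~Chapuy and M.~Do\l\k{e}ga, \emph{Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity for multiparametric Jack expansions}, Adv. Math. 409 (2022), 108645.

\bibitem[CGGO26]{CGGO} N.~K.~Chidambaram, E.~Garcia-Failde, A.~Giacchetto, and K.~Osuga, \emph{Refined lattice point counting on the moduli space of Klein surfaces}, arXiv:2605.09526.

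\bibitem[CGMSS26]{CGMSS} M.~Costantini, A.~Giacchetto, M.~M\"oller, A.~Sauvaget, and J.~Schmitt, \emph{Euler characteristics of strata of $k$-differentials}, arXiv:2609.26922.

\bibitem[FHKM25]{FHKM} R.~Fesler, M.~A.~Hahn, M.~Karev, and H.~Markwig, \emph{A refined twist on Hurwitz numbers}, arXiv:2508.06188.

\bibitem[GGN16]{GGN} I.~P.~Goulden, M.~Guay-Paquet, and J.~Novak, \emph{Toda equations and piecewise polynomiality for mixed double Hurwitz numbers}, SIGMA 12 (2016), 040.

\bibitem[GHJ01]{GHJ} I.~P.~Goulden, J.~L.~Harer, and D.~M.~Jackson, \emph{A geometric parametrization for the virtual Euler characteristics of the moduli spaces of real and complex algebraic curves}, Trans. Amer. Math. Soc. 353 (2001), 4405--4427; arXiv:math/9902044.

\bibitem[GJV05]{GJV} I.~P.~Goulden, D.~M.~Jackson, and R.~Vakil, \emph{Towards the geometry of double Hurwitz numbers}, Adv. Math. 198 (2005), 43--92.

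\bibitem[HKL18]{HKL} M.~A.~Hahn, R.~Kramer, and D.~Lewa\'nski, \emph{Wall-crossing formulae and strong piecewise polynomiality for mixed Grothendieck dessins d'enfant, monotone, and double simple Hurwitz numbers}, Adv. Math. 336 (2018), 38--69; arXiv:1710.01047.

\bibitem[HL20]{HL} M.~A.~Hahn and D.~Lewa\'nski, \emph{Wall-crossing and recursion formulae for tropical Jucys covers}, Trans. Amer. Math. Soc. 373 (2020); arXiv:1905.02247.

\bibitem[HOW25]{HOW} M.~A.~Hahn, B.~O'Callaghan, and J.~Wahl, \emph{Tropicalising hypergeometric $\tau$-functions}, arXiv:2511.00463.

\bibitem[HZ86]{HZ} J.~Harer and D.~Zagier, \emph{The Euler characteristic of the moduli space of curves}, Invent. Math. 85 (1986), 457--485.

\bibitem[Joh15]{Joh} P.~Johnson, \emph{Double Hurwitz numbers via the infinite wedge}, Trans. Amer. Math. Soc. 367 (2015), 6415--6440.

\bibitem[Juc74]{Juc} A.-A.~A.~Jucys, \emph{Symmetric polynomials and the center of the symmetric group ring}, Rep. Math. Phys. 5 (1974), 107--112.

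\bibitem[KO94]{KO} S.~Kerov and G.~Olshanski, \emph{Polynomial functions on the set of Young diagrams}, C. R. Acad. Sci. Paris S\'er. I Math. 319 (1994), 121--126.

\bibitem[Mol15]{Mol} A.~Moll, \emph{Random partitions and the quantum Benjamin--Ono hierarchy}, arXiv:1508.03063.

\bibitem[NS13]{NS} M.~Nazarov and E.~Sklyanin, \emph{Integrable hierarchy of the quantum Benjamin--Ono equation}, SIGMA 9 (2013), 078.

\bibitem[Nor10]{Nor} P.~Norbury, \emph{Counting lattice points in the moduli space of curves}, Math. Res. Lett. 17 (2010), 467--481.

\bibitem[OP06]{OP} A.~Okounkov and R.~Pandharipande, \emph{Gromov--Witten theory, Hurwitz theory, and completed cycles}, Ann. of Math. 163 (2006), 517--560.

\bibitem[SSZ12]{SSZ} S.~Shadrin, L.~Spitz, and D.~Zvonkine, \emph{On double Hurwitz numbers with completed cycles}, J. Lond. Math. Soc. 86 (2012), 407--432.

\end{thebibliography}

\end{document}
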